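\documentclass{llncs}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{{\sf NP}}
\newcommand{\dia}{\mbox{diamond}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\noindent}
\spnewtheorem{oproblem}{Open Problem}{\bfseries}{\itshape}

\title{Colouring Diamond-free Graphs with a Forbidden Linear Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Dross and Paulusma determined the complexity of {\sc Colouring} for $(\dia,H)$-free graphs when~$H$ has at most five vertices. We show that, for every~$s$, the problem is polynomial-time solvable for $H=sP_3$ and $H=sP_1+P_2+P_5$, whereas it is \NP-complete for $H=sP_4$ when~$s$ is large. This completes the classification on six vertices and leaves three graphs on seven vertices.
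Our main tool is a decomposition of the maximal cliques that applies when the diamond is replaced by any $K_r-e$ with $r\geq 4$. We use it to prove that $(K_r-e,H)$-free graphs satisfy $\chi\leq\max\{c,\omega\}$ for some constant~$c$ if and only if every component of~$H$ is a path on at most eight vertices, and that they satisfy $\chi\leq\omega+c$ for every linear forest~$H$. These results answer questions of Ju and Huang and of Lan and Wang. For $r\geq 8$ we also determine the complexity of {\sc Colouring} for $(K_r-e,H)$-free graphs for every graph~$H$.
\end{abstract}

\section{Introduction}\label{s-intro}

Given a graph~$G$ and an integer~$k$, the {\sc Colouring} problem asks whether~$V(G)$ can be partitioned into at most~$k$ independent sets. Fixing~$k$ gives the $k$-{\sc Colouring} problem. A large body of work, surveyed in~\cite{GJPS}, asks which forbidden induced subgraphs make these problems tractable. For {\sc Colouring} the answer is known when one graph is forbidden~\cite{KKTW01}, but only partly known when two graphs are forbidden.

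We consider the case where one of the two graphs is the {\em diamond} $K_4-e$ (see Section~\ref{s-prelim} for notation). If~$H$ is not a linear forest, then {\sc Colouring} is \NP-complete for $(\dia,H)$-free graphs~\cite{KKTW01}. Dabrowski, Dross and Paulusma~\cite{DDP} proved that it is polynomial-time solvable if~$H$ is a linear forest on at most five vertices, and asked what happens for larger~$H$.
Polynomial-time algorithms are also known for $H=sP_1+P_2$~\cite{DGP14} and, by a result of Goedgebeur, Huang, Ju and Merkel~\cite{GHJM}, for $H=P_6$. For $H=P_2+P_4$ it is known that $\chi=\omega$ when $\omega\geq 4$~\cite{AKH,Wang}, but~$\chi$ can be as large as~$6$ when $\omega=3$. In the other direction, 4-{\sc Colouring} is \NP-complete for $(K_3,P_{19})$-free graphs~\cite{JKMM}, and hence for $(\dia,P_{19})$-free graphs.

\subsection{Our Main Result}

We settle the problem for two infinite families of linear forests, and show that in the first of them~$P_3$ cannot be replaced by a longer path.

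\begin{theorem}\label{t-main}
The following statements hold.
\begin{enumerate}[(i)]
\item If $H\ssi sP_3$ or $H\ssi sP_1+P_2+P_5$ for some~$s$, then {\sc Colouring} is polynomial-time solvable for $(\dia,H)$-free graphs.
\item There is an~$s$ such that $5$-{\sc Colouring} is \NP-complete for $(\dia,sP_4)$-free graphs.
\end{enumerate}
\end{theorem}

Part~(i) includes the cases $H=P_1+P_5$ and $H=P_1+P_2+P_3$, which were singled out in~\cite{DDP}. The only linear forests on at most seven vertices that it does not cover are $P_6$, $P_7$, $P_1+P_6$ and $P_3+P_4$. Together with~\cite{GHJM,KKTW01} it therefore gives the following.

\begin{corollary}\label{c-seven}
Let~$H$ be a graph on at most seven vertices other than $P_7$, $P_1+P_6$ and $P_3+P_4$. For $(\dia,H)$-free graphs, {\sc Colouring} is in~{\sf P} if~$H$ is a linear forest, and is \NP-complete if it is not.
\end{corollary}

Most of our arguments apply to $K_r-e$ for every $r\geq 4$. For $r\geq 8$ they lead to a classification with no restriction on~$H$. Its case $H=P_5$ is due to Malyshev and Lobanova~\cite{ML17}.

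\begin{theorem}\label{t-large}
Let $r\geq 4$ and let~$H$ be a graph. If $H\ssi sP_3$ or $H\ssi sP_1+P_5$ for some~$s$, then {\sc Colouring} is polynomial-time solvable for $(K_r-e,H)$-free graphs. If $r\geq 8$, then it is \NP-complete for every other~$H$.
\end{theorem}

\subsection{Methodology}

The proof in~\cite{DDP} bounds the clique-width. That approach does not extend to six vertices, as even $(K_3,2P_3)$-free graphs have unbounded clique-width (see~\cite{DDP}). Instead we show that $\chi=\omega$ once~$\omega$ is large, so that only finitely many problems $k$-{\sc Colouring} remain. This strategy was used for particular classes in~\cite{GHJM,JH}.

Our key step, in Section~\ref{s-decomp}, is a decomposition of $(K_r-e,P_t)$-free graphs. After a bounded number of vertices is removed from each maximal clique, the cliques become disjoint and can be ordered so that each has edges to only a bounded number of earlier ones. The proof is a nested version of the path argument of Gy\'arf\'as~\cite{Gy87}. The vertices that lie in none of the trimmed cliques can be coloured with a bounded number of colours. The difficulty is to do this in such a way that every large clique can reuse all of these colours. We show in Section~\ref{s-near} that this is possible in $sP_8$-free graphs.

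For $H=sP_1+P_2+P_5$ a further argument is needed, since 6-{\sc Colouring} is \NP-complete for $(P_2+P_4)$-free graphs~\cite{Rz}. In Section~\ref{s-poly} we show that a $(\dia,H)$-free graph with a large induced matching is either 4-colourable or within 16 vertex deletions of being $P_5$-free. The hardness results are proved in Section~\ref{s-hard}.

\subsection{Consequences for the Chromatic Number}

Ju and Huang~\cite{JH} call a graph class {\em near optimal colourable} if there is a constant~$c$ such that every graph~$G$ in the class satisfies $\chi(G)\leq\max\{c,\omega(G)\}$. They asked for which forests~$H$ and which $r\geq 4$ the class of $(K_r-e,H)$-free graphs has this property. Positive answers are known in several cases, such as $(\dia,P_6)$~\cite{GHJM}, $(\dia,P_2+P_4)$~\cite{AKH} and $(K_5-e,P_5)$~\cite{CK}; see also~\cite{ACK}. We give the full answer, which does not depend on~$r$.

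\begin{theorem}\label{t-near}
Let $r\geq 4$ and let~$H$ be a graph. The class of $(K_r-e,H)$-free graphs is near optimal colourable if and only if $H\ssi sP_8$ for some~$s$.
\end{theorem}

For longer paths an additive bound still holds. Schiermeyer and Randerath~\cite{SR19} proved that $(\dia,P_t)$-free graphs with $\omega\geq 2$ satisfy $\chi\leq(t-2)(\omega-1)$. Lan and Wang~\cite{LW} proved the optimal bound $\chi\leq\omega+3$ for $t=7$ and asked whether a bound of the form $\omega+c_t$ holds for every $t\geq 8$. We show that it does.

\begin{theorem}\label{t-add}
For all $r\geq 4$ and $t\geq 2$ there is a constant~$c$ such that every $(K_r-e,P_t)$-free graph~$G$ satisfies $\chi(G)\leq\omega(G)+c$.
\end{theorem}

Our constants are large, and we have not tried to optimize them.

\subsection{Future Work}

We do not obtain a classification for all~$H$ in the case of the diamond itself. The smallest remaining cases are the following.

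\begin{oproblem}
Determine the complexity of {\sc Colouring} for $(\dia,H)$-free graphs when $H\in\{P_7,\,P_1+P_6,\,P_3+P_4\}$.
\end{oproblem}

By Theorem~\ref{t-near}, it is enough to consider $k$-{\sc Colouring} for finitely many~$k$ in each of these cases. The path~$P_9$ is the shortest one for which this reduction fails.

\begin{oproblem}
Is {\sc Colouring} \NP-complete for $(\dia,P_9)$-free graphs?
\end{oproblem}

Unless ${\sf P}=\NP$, Theorem~\ref{t-main} shows that the hardness part of Theorem~\ref{t-large} is false for $r=4$. We have not determined the least~$r$ for which it holds.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple. We write~$P_t$ and~$K_r$ for the path on~$t$ vertices and the complete graph on~$r$ vertices, and $K_r-e$ for~$K_r$ with one edge removed. The {\em claw} is~$K_{1,3}$. We write $G+H$ for a disjoint union and~$sH$ for the disjoint union of~$s$ copies of~$H$. A {\em linear forest} is a disjoint union of paths. The notation $H\ssi G$ means that~$H$ is isomorphic to an induced subgraph of~$G$, and~$G$ is {\em $(H_1,H_2)$-free} if neither $H_1\ssi G$ nor $H_2\ssi G$. For $r\geq 4$, every diamond-free graph is $(K_r-e)$-free.

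The chromatic number and clique number of~$G$ are $\chi(G)$ and~$\omega(G)$. The neighbourhood of a vertex~$v$ is~$N(v)$, and $N[v]=N(v)\cup\{v\}$. Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is. In {\sc List $k$-Colouring}, each vertex comes with a subset of $\{1,\ldots,k\}$ from which its colour must be chosen.

It will be convenient to write $p=r-3$, so the diamond corresponds to $p=1$.

\begin{lemma}\label{l-basic}
Let $p\geq 1$ be fixed and let~$G$ be $(K_{p+3}-e)$-free. A vertex outside a maximal clique has at most~$p$ neighbours in it, and two distinct maximal cliques share at most~$p$ vertices. Moreover, $\omega(G)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
The common neighbours of a clique of size $p+1$ are pairwise adjacent, so such a clique lies in a unique maximal clique, which also contains all its common neighbours. This gives the first two statements. To find~$\omega(G)$, list all cliques of size at most $p+1$ and count the common neighbours of those of size $p+1$.\qed
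\end{proof}

We will use the following known results.

\begin{lemma}[\cite{Gy87}]\label{l-gy}
For $t\geq 2$, every $P_t$-free graph~$G$ has $\chi(G)\leq(t-1)^{\omega(G)-1}$.
\end{lemma}

\begin{lemma}\label{l-known}
Let~$k$ and~$s$ be fixed.
\begin{enumerate}[(i)]
\item {\sc List $k$-Colouring} is polynomial-time solvable for $sP_3$-free graphs~{\rm\cite{CHS}}.
\item {\sc List $k$-Colouring} is polynomial-time solvable for $P_5$-free graphs~{\rm\cite{HKLSS}} and, more generally, for $(sP_1+P_5)$-free graphs~{\rm\cite{CGKP}}.
\item $3$-{\sc Colouring} is polynomial-time solvable for $(sP_3+P_6)$-free graphs~{\rm\cite{CHSZ}}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l-hard}
The following problems are \NP-complete:
\begin{enumerate}[(i)]
\item {\sc Colouring} for $(\dia,H)$-free graphs, if~$H$ is not a linear forest~{\rm\cite{KKTW01}};
\item $5$-{\sc Colouring} for $P_6$-free graphs~{\rm\cite{Hu16}};
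\item $6$-{\sc Colouring} for $(P_2+P_4)$-free graphs~{\rm\cite{Rz}}.
\end{enumerate}
\end{lemma}

\section{Decomposing the Maximal Cliques}\label{s-decomp}

Throughout this section $p\geq 1$ and $t\geq 2$ are fixed, $G$ is a $(K_{p+3}-e,P_t)$-free graph, and~$\cQ$ is the set of its maximal cliques. All constants depend only on~$p$ and~$t$.

Let $\cA,\cB\subseteq\cQ$ and $U\subseteq V(G)$. A {\em contact} of $(\cA,\cB,U)$ is a tuple $(Q,x,R,y)$ in which $Q\in\cA$ and $R\in\cB$ are distinct, and $x\in Q\cap U$ and $y\in R\cap U$ are equal or adjacent. A {\em $c$-assignment} gives each $Q\in\cQ$ a set of vertices $D(Q)\subseteq Q$ and a set of cliques $F(Q)\subseteq\cQ$, both of size at most~$c$. It {\em covers} the contact $(Q,x,R,y)$ if
$$x\in D(Q)\quad\mbox{or}\quad y\in D(R)\quad\mbox{or}\quad R\in F(Q)\quad\mbox{or}\quad Q\in F(R).$$
A {\em $c$-cover} of $(\cA,\cB,U)$ is a $c$-assignment that covers all its contacts.

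We {\em merge} assignments by taking unions of the corresponding sets. Merging a $c$-assignment with a $c'$-assignment gives a $(c+c')$-assignment. We also use the following observation. Suppose that $U_1,\ldots,U_n$ are pairwise anti-complete and that each $(\cA,\cB,U_j)$ has a $c$-cover. Then $(\cA,\cB,U_1\cup\cdots\cup U_n)$ has a $c$-cover. Indeed, every contact lies within one set~$U_j$, and every clique meets at most one set~$U_j$, so each clique can take its two sets from the cover of the set that it meets.

\begin{lemma}\label{l-cover}
There is a constant~$c$ such that $(\cQ,\cQ,V(G))$ has a $c$-cover.
\end{lemma}

\begin{proof}
We prove the following statement by downward induction on $i\in\{0,\ldots,2p+1\}$. The lemma is the case $i=0$.

\begin{quote}
There is a constant~$c_i$ with the following property. If~$Y$ is a vertex set contained in every member of~$\cA$, and~$Z$ is a vertex set contained in every member of~$\cB$, and $|Y|+|Z|=i$, then $(\cA,\cB,V(G))$ has a $c_i$-cover.
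\end{quote}

If $i=2p+1$, then by symmetry we may assume that $|Y|>p$. Then $|\cA|\leq 1$ by Lemma~\ref{l-basic}. Setting $F(Q)=\cA$ and $D(Q)=\emptyset$ for all~$Q$ gives a $1$-cover.

Now let $i\leq 2p$, let $\cA,\cB,Y,Z$ be as in the statement, and put $\gamma=2c_{i+1}+p$.

\clm{1}{Let $U\subseteq V(G)\setminus(Y\cup Z)$ induce a connected graph and let $v\in U$. If every induced path of~$G[U]$ that starts at~$v$ has at most~$\ell$ vertices, then $(\cA,\cB,U)$ has an $\ell\gamma$-cover.}
We use induction on~$\ell$. Let~$\cA_v$ and~$\cB_v$ consist of the members of~$\cA$ and~$\cB$, respectively, that contain~$v$. Since $v\notin Y\cup Z$, we can add~$v$ to~$Y$ or to~$Z$ and apply the statement for $i+1$. This gives $c_{i+1}$-covers of $(\cA_v,\cB,V(G))$ and of $(\cA,\cB_v,V(G))$. Merge them, and add $N(v)\cap Q$ to~$D(Q)$ for every~$Q$ with $v\notin Q$. By Lemma~\ref{l-basic} the result is a $\gamma$-assignment. It covers every contact $(Q,x,R,y)$ of $(\cA,\cB,U)$ in which~$x$ or~$y$ belongs to~$N[v]$. If $\ell=1$, then $U=\{v\}$ and we are done.

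Suppose that $\ell\geq 2$ and let~$C$ be the vertex set of a component of $G[U\setminus N[v]]$. As~$G[U]$ is connected, some $w\in U\cap N(v)$ has a neighbour in~$C$. Every induced path of $G[C\cup\{w\}]$ that starts at~$w$ can be extended by~$v$, so it has at most $\ell-1$ vertices. By induction, $(\cA,\cB,C\cup\{w\})$ has an $(\ell-1)\gamma$-cover, which is also a cover of $(\cA,\cB,C)$. By the observation above, $(\cA,\cB,U\setminus N[v])$ has an $(\ell-1)\gamma$-cover. Merging this with our $\gamma$-assignment proves Claim~1.

\medskip
Apply Claim~1 with $\ell=t-1$ to each component of $G\setminus(Y\cup Z)$. By the observation, $(\cA,\cB,V(G)\setminus(Y\cup Z))$ has a $(t-1)\gamma$-cover. Adding $Q\cap(Y\cup Z)$ to~$D(Q)$ for every~$Q$ covers the remaining contacts, so we can take $c_i=(t-1)\gamma+2p$.\qed
\end{proof}

We can now state our decomposition.

\begin{lemma}\label{l-decomp}
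There is a constant~$d$ such that the maximal cliques of~$G$ can be ordered as $Q_1,\ldots,Q_N$, and subsets $B_i\subseteq Q_i$ can be chosen, with the following properties:
\begin{enumerate}[(i)]
\item the sets~$B_i$ are pairwise disjoint, and $|Q_i\setminus B_i|\leq d$ for every~$i$;
\item for every~$i$, at most~$d$ of the sets~$B_j$ with $j<i$ are not anti-complete to~$B_i$;
\item if $j<i$, then every vertex of~$B_i$ has at most~$p$ neighbours in~$B_j$;
\item the set $S=V(G)\setminus(B_1\cup\cdots\cup B_N)$ satisfies $\chi(G[S])\leq(t-1)^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $c$-cover from Lemma~\ref{l-cover}. Call two distinct cliques $Q,R\in\cQ$ {\em linked} if $R\in F(Q)$ or $Q\in F(R)$. Among any~$n$ cliques there are at most~$cn$ linked pairs. Hence we can order~$\cQ$ so that each clique is linked to at most~$2c$ earlier ones. Obtain~$B_i$ from~$Q_i$ by removing~$D(Q_i)$ and every vertex that lies in an earlier clique linked to~$Q_i$. By Lemma~\ref{l-basic}, we remove at most $d=c(2p+1)$ vertices.

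Let $j<i$ and suppose that $x\in B_i$ and $y\in B_j$ are equal or adjacent. The contact $(Q_i,x,Q_j,y)$ is covered, while $x\notin D(Q_i)$ and $y\notin D(Q_j)$. So~$Q_i$ and~$Q_j$ are linked, and therefore $x\notin Q_j$. In particular $x\neq y$, and~$x$ has at most~$p$ neighbours in~$B_j$. As $2c\leq d$, this proves (i)--(iii).

Every clique of~$G[S]$ lies in some set $Q_i\setminus B_i$, so $\omega(G[S])\leq d$. Now~(iv) follows from Lemma~\ref{l-gy}.\qed
\end{proof}

We call the sets~$B_i$ {\em bodies}. Some of them may be empty.

\begin{proof}[of Theorem~\ref{t-add}]
Let $p=r-3$ and apply Lemma~\ref{l-decomp}. Colour $B_1,\ldots,B_N$ greedily in this order. When a vertex is coloured, it has at most $\omega(G)-1$ coloured neighbours in its own body and at most~$pd$ in earlier bodies. Using new colours on~$S$, we obtain $\chi(G)\leq\omega(G)+pd+(t-1)^{d-1}$.\qed
\end{proof}

\section{Near Optimal Colourability}\label{s-near}

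In this section we prove Theorem~\ref{t-near}.

\subsection{Proof of Necessity}

The following graphs are in the spirit of Zykov's construction~\cite{Zy49}. For $k\geq 2$ and $\ell\geq 1$, the graph $T(k,\ell)$ has a vertex~$b_\sigma$ for each sequence~$\sigma$ over $\{1,\ldots,k\}$ of length between~$1$ and~$\ell$, and a vertex~$a_\sigma$ for each such sequence of length~$\ell$. We call the vertices~$a_\sigma$ {\em leaves}. The edges are as follows:
\begin{itemize}
\item $b_\sigma$ is adjacent to~$b_\tau$ if~$\sigma$ and~$\tau$ have the same length and differ only in their last entry;
\item $a_\sigma$ is adjacent to~$b_\tau$ if~$\tau$ is a prefix of~$\sigma$ (possibly $\tau=\sigma$).
\end{itemize}
The vertices~$b_\sigma$ form pairwise anti-complete cliques of size~$k$, which we call {\em blocks}. The leaves are pairwise non-adjacent, and each has at most one neighbour in each block. Thus every triangle lies in a block, so $T(k,\ell)$ is diamond-free and has clique number~$k$.

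\begin{lemma}\label{l-tree}
The graph $T(k,\ell)$ is $P_9$-free. Moreover, if its blocks are properly coloured with colours $1,\ldots,k$, then every set of~$\ell$ of these colours appears on the neighbourhood of some leaf.
\end{lemma}

\begin{proof}
Every block contains every colour. So, given colours $\alpha_1,\ldots,\alpha_\ell$, we can choose the entries of~$\sigma$ one at a time so that the vertex indexed by the prefix of length~$j$ has colour~$\alpha_j$. The leaf~$a_\sigma$ is then as required.

Let~$P$ be an induced path. Deleting the leaves from~$P$ leaves subpaths that each lie in one block, and hence have at most two vertices. It therefore suffices to show that~$P$ contains at most two leaves. Suppose that $a_\rho,a_\sigma,a_\tau$ occur on~$P$ in this order, with no other leaves between them. Let~$u$ and~$w$ be the neighbours of~$a_\sigma$ on~$P$ in the directions of~$a_\rho$ and~$a_\tau$, respectively. They are indexed by prefixes of~$\sigma$ of distinct lengths~$j$ and~$j'$, and by symmetry we may assume that $j<j'$. Since~$a_\tau$ has a neighbour in the block of~$w$, the sequences~$\tau$ and~$\sigma$ agree in their first $j'-1$ entries. Hence~$a_\tau$ is adjacent to~$u$, a contradiction.\qed
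\end{proof}

\begin{lemma}\label{l-nec}
If~$H$ is not an induced subgraph of~$sP_8$ for any~$s$, then the class of $(\dia,H)$-free graphs is not near optimal colourable.
\end{lemma}

\begin{proof}
The graph~$H$ contains an induced cycle, an induced claw or an induced~$P_9$. In the first case, take graphs of girth greater than~$|V(H)|$ and arbitrarily large chromatic number~\cite{Er59}.

In the second case, subdivide one edge of~$K_{k,k}$, where $k\geq 2$. The resulting graph is triangle-free, so its line graph is $(\dia,\mbox{claw})$-free and has clique number~$k$. The subdivided graph has $k^2+1$ edges and no matching of size $k+1$, so its line graph is not $k$-colourable.

In the third case, Lemma~\ref{l-tree} shows that $T(k,k)$ is a $(\dia,P_9)$-free graph with clique number~$k$ that is not $k$-colourable.\qed
\end{proof}

\subsection{Proof of Sufficiency}

Fix $p,s\geq 1$ and let~$G$ be $(K_{p+3}-e,sP_8)$-free. Then~$G$ is $P_{9s}$-free, so we can apply Lemma~\ref{l-decomp} with $t=9s$. We keep the notation $d$, $Q_i$, $B_i$ and~$S$ from that lemma. All constants now depend only on~$p$ and~$s$. A body is {\em large} if it has more than~$2sp$ vertices.

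The next lemma is the only place where we need~$G$ to be $sP_8$-free rather than just $P_t$-free.

\begin{lemma}\label{l-clash}
There is a constant~$h$ with the following property. Let $I\subseteq S$ be independent, and let~$J$ be a set of indices such that the bodies~$B_j$ with $j\in J$ are large and pairwise anti-complete. Then we can partition~$J$ into at most~$h$ classes, and choose $B_j'\subseteq B_j$ with $|B_j\setminus B_j'|\leq h$ for each $j\in J$, so that for distinct~$i,j$ in the same class no vertex of $I\setminus(Q_i\cup Q_j)$ has neighbours in both~$B_i'$ and~$B_j'$.
\end{lemma}

\begin{proof}
For $j\in J$ and $b\in B_j$, let $A(b)=(N(b)\cap I)\setminus Q_j$. Lemma~\ref{l-basic} implies that
\begin{equation}\label{e-few}
\mbox{for each $a\in I$ and $j\in J$, at most $p$ vertices $b\in B_j$ have $a\in A(b)$.}
\end{equation}
Two vertices~$b$ and~$u$ in different bodies {\em clash} if $A(b)\cap A(u)\neq\emptyset$. Our goal is to remove all clashes within each class.

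We will do this in two rounds, each with the following set-up. We have a set $J'\subseteq J$ and subsets $X_j\subseteq B_j$ for $j\in J'$. For each $i\in J'$, every vertex of~$X_i$ {\em points} to some specified indices in $J'\setminus\{i\}$. An {\em $m$-fan} consists of a {\em centre} $i\in J'$ and~$m$ {\em arms} $(b_1,j_1),\ldots,(b_m,j_m)$, where $b_1,\ldots,b_m$ are distinct vertices of~$X_i$, the indices $j_1,\ldots,j_m$ are distinct, and each~$b_x$ points to~$j_x$. The {\em support} of the fan is $\{i,j_1,\ldots,j_m\}$. Fans are {\em disjoint} if their supports are pairwise disjoint.

\clm{1}{If there do not exist~$s$ disjoint $m$-fans, then we can partition~$J'$ into at most $s(m+1)+2m$ classes and delete at most~$m$ vertices from each~$X_i$, so that no remaining vertex of any~$X_i$ points to an index in the class of~$i$.}
Take a maximal family of disjoint $m$-fans and let~$J_0$ be the union of their supports. Then $|J_0|<s(m+1)$. Put each index of~$J_0$ in a class of its own. For $i\in J'\setminus J_0$, take a maximal matching in the bipartite graph between~$X_i$ and $J'\setminus(J_0\cup\{i\})$ defined by pointing. It has fewer than~$m$ edges, as otherwise we could add a fan to the family. Delete the matched vertices from~$X_i$. Outside~$J_0$, the remaining vertices of~$X_i$ point only to matched indices. Drawing an arc from~$i$ to each of these indices gives a digraph on $J'\setminus J_0$ with out-degrees less than~$m$. Its underlying graph is $2m$-colourable, and we use the colour classes as the remaining classes. This proves Claim~1.

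\clm{2}{Let $\mu\geq p$ and $m\geq 4s^2(3p+\mu)$. Suppose that we have~$s$ disjoint $m$-fans and, for each of their arms $(b,j)$, a non-empty set $U(b)\subseteq B_j$ of vertices that clash with~$b$. Then neither of the following can hold:}
\begin{enumerate}[(a)]
\item {\em every set~$U(b)$ has at least~$m$ vertices;}
\item {\em for every centre~$i$, every vertex in a set~$U(b)$ clashes with at most~$\mu$ vertices of~$B_i$.}
\end{enumerate}
Suppose that (a) or (b) holds. A random {\em leg} $(b,a,u)$ of a fan is obtained by choosing an arm $(b,j)$ uniformly at random, then choosing $u\in U(b)$ uniformly at random, and letting~$a$ be a fixed element of $A(b)\cap A(u)$. Choose two legs in each fan, making all choices independently. Denote these legs by $(b_x,a_x,u_x)$ for $x=1,\ldots,2s$, and define~$i_x$ and~$j_x$ by $b_x\in B_{i_x}$ and $u_x\in B_{j_x}$.

Let $x\neq y$. If~$a_x$ is adjacent to~$b_y$ or~$u_y$, then one of the following three events occurs.
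\begin{itemize}
\item $a_x\in Q_{i_y}\cup Q_{j_y}$. Condition on leg~$y$. These two cliques contain at most two vertices of~$I$. As $a_x\in A(b_x)$, it follows from~(\ref{e-few}) that~$a_x$ takes any given value with probability at most~$p/m$. So this event has probability at most~$2p/m$.
\item $a_x\in A(b_y)$. Conditioning on leg~$x$, we see from~(\ref{e-few}) that this has probability at most~$p/m$.
\item $a_x\in A(u_y)$. If (a) holds, condition on leg~$x$ and on the arm of leg~$y$. By~(\ref{e-few}) the probability is at most~$p/m$. If (b) holds, condition on leg~$y$. Since $i_x\neq j_y$, the event implies that~$b_x$ clashes with~$u_y$, which has probability at most~$\mu/m$.
\end{itemize}
There are fewer than~$4s^2$ ordered pairs $(x,y)$, and for each pair these probabilities sum to at most $(3p+\mu)/m$. Hence we can choose the legs so that~$a_x$ is adjacent to neither~$b_y$ nor~$u_y$ whenever $x\neq y$.

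As~$a_x$ is adjacent to~$b_x$, the vertices~$a_x$ are then distinct, and so are the vertices~$b_x$. In particular, the two legs of each fan use different arms. So $j_1,\ldots,j_{2s}$ are distinct from each other and from the centres. No~$a_x$ lies in a clique~$Q_{j_y}$: for $x=y$ this is because $a_x\in A(u_x)$, and for $x\neq y$ it is because~$a_x$ is not adjacent to~$u_y$. Since~$B_{j_y}$ is large, it therefore contains a vertex~$u_y'$ that is adjacent to none of $a_1,\ldots,a_{2s}$. Note that $u_y'\neq u_y$. For each fan, with legs~$x$ and~$y$ say, consider the path
$$u_x'-u_x-a_x-b_x-b_y-a_y-u_y-u_y'.$$
Because~$I$ is independent and the bodies are pairwise anti-complete, these~$s$ paths together induce an~$sP_8$. This contradiction proves Claim~2.

\medskip
For the first round, let $m_1=16s^2p$, $J'=J$ and $X_j=B_j$. Let~$b$ point to~$j$ if~$b$ clashes with at least~$m_1$ vertices of~$B_j$. By Claim~2(a) with $\mu=p$, there do not exist~$s$ disjoint $m_1$-fans. Apply Claim~1, and from now on let~$X_j$ denote what remains of~$B_j$. If~$i$ and~$j$ are distinct indices in the same class, then every vertex of~$X_j$ clashes with fewer than~$m_1$ vertices of~$B_i$.

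For the second round, let $m_2=4s^2(3p+m_1)$ and let~$J'$ be any class from the first round. Let $b\in X_i$ point to $j\in J'\setminus\{i\}$ if~$b$ clashes with some vertex of~$X_j$. For an arm $(b,j)$, take~$U(b)$ to consist of one such vertex. By Claim~2(b) with $\mu=m_1$, there do not exist~$s$ disjoint $m_2$-fans. Apply Claim~1 to each class~$J'$, and let~$B_j'$ be what remains of~$X_j$. No clashes remain within the new classes. The number of classes and the number of vertices deleted from each body are bounded in terms of~$p$ and~$s$, as required.\qed
\end{proof}

We use this to colour~$S$ so that no colour comes close to dominating a large body.

\begin{lemma}\label{l-spread}
There is a constant~$q$ such that~$G[S]$ has a proper colouring with at most~$q$ colours and the following property. For every large body~$B_i$ and every colour~$\alpha$, at least $(|B_i|-h)/(p+1)-1$ vertices of~$B_i$ have no neighbour of colour~$\alpha$ in $S\setminus Q_i$.
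\end{lemma}

\begin{proof}
By Lemma~\ref{l-decomp}(iv), we can partition~$S$ into a bounded number of independent sets. We give these sets disjoint palettes, so it suffices to colour one of them, say~$I$. By Lemma~\ref{l-decomp}(ii), the large bodies can be partitioned into $d+1$ families, each consisting of pairwise anti-complete bodies. Applying Lemma~\ref{l-clash} to~$I$ and each family, we obtain sets~$B_j'$ and at most $(d+1)h$ classes in total.

Split each~$B_j'$ into parts $B_j^0,\ldots,B_j^p$, each of size at least $\lfloor|B_j'|/(p+1)\rfloor$. Let~$C$ be a class and let $a\in I$. There is at most one $j\in C$ such that $a\notin Q_j$ and~$a$ has a neighbour in~$B_j'$. If there is such a~$j$, then~$a$ has at most~$p$ neighbours in~$B_j'$, and we choose $f_C(a)\in\{0,\ldots,p\}$ so that~$a$ has no neighbour in~$B_j^{f_C(a)}$. Otherwise we put $f_C(a)=0$.

Colour~$a$ with the vector of all values~$f_C(a)$. This uses at most $(p+1)^{(d+1)h}$ colours on~$I$. Let~$\alpha$ be one of them, let~$B_i$ be large, and let~$\beta$ be the entry of~$\alpha$ that corresponds to the class of~$i$. Then no vertex of~$B_i^\beta$ has a neighbour of colour~$\alpha$ in $I\setminus Q_i$, and~$B_i^\beta$ has the required size.\qed
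\end{proof}

\begin{proof}[of Theorem~\ref{t-near}]
Necessity follows from Lemma~\ref{l-nec}. For sufficiency, let $p=r-3$ and let~$G$ be as above. Put
$$g=q+pd\qquad\mbox{and}\qquad k_0=d+g+h+2sp+(p+1)(g+pd+1).$$
We show that~$G$ is $k$-colourable for $k=\max\{k_0,\omega(G)\}$.

Colour~$S$ as in Lemma~\ref{l-spread}, using at most~$q$ of the~$k$ colours. We then colour $B_1,\ldots,B_N$ in this order. When we reach~$B_i$, let~$\Lambda$ be the set of colours that do not yet appear on $Q_i\setminus B_i$. Since $|Q_i|\leq k$ and $|Q_i\setminus B_i|\leq d$, we have
$$|\Lambda|\geq|B_i|\qquad\mbox{and}\qquad|\Lambda|\geq k-d.$$
A colour in~$\Lambda$ is {\em available} at $b\in B_i$ if it does not appear on a neighbour of~$b$. We need to choose distinct available colours for the vertices of~$B_i$. By Hall's theorem, it suffices to show that for every non-empty $X\subseteq B_i$, at least~$|X|$ colours are available somewhere in~$X$.

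The neighbours of a vertex $b\in B_i$ in~$S$ use at most~$q$ colours, and~$b$ has at most~$pd$ neighbours in earlier bodies. So at least $|\Lambda|-g$ colours are available at~$b$, and we may assume that $|X|>|\Lambda|-g$. It follows that $|B_i\setminus X|<g$ and that
$$|B_i|>k-d-g\geq h+2sp+(p+1)(g+pd+1).$$
In particular, $B_i$ is large. Let $\alpha\in\Lambda$. By Lemma~\ref{l-spread}, at least $g+pd$ vertices of~$B_i$ have no neighbour of colour~$\alpha$ in~$S$. At most~$d$ earlier bodies have edges to~$B_i$, and each contains at most one vertex of colour~$\alpha$. Such a vertex lies outside~$Q_i$, because $\alpha\in\Lambda$, so it has at most~$p$ neighbours in~$B_i$. Hence~$\alpha$ is available at~$g$ or more vertices of~$B_i$, and one of these is in~$X$. Thus every colour of~$\Lambda$ is available somewhere in~$X$. As $|\Lambda|\geq|B_i|\geq|X|$, Hall's condition holds.\qed
\end{proof}

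\section{The Polynomial-time Cases}\label{s-poly}

We begin with the reduction to a fixed number of colours (compare~\cite{JH}).

\begin{lemma}\label{l-reduce}
Let $r\geq 4$ and let $H\ssi sP_8$ for some~$s$. If, for every fixed~$k$, the problem $k$-{\sc Colouring} is polynomial-time solvable for $(K_r-e,H)$-free graphs, then so is {\sc Colouring}.
\end{lemma}

\begin{proof}
Let~$c$ be the constant given by Theorem~\ref{t-near}. Compute~$\omega(G)$ using Lemma~\ref{l-basic}. If $\omega(G)\geq c$, then $\chi(G)=\omega(G)$. Otherwise $\chi(G)\leq c$, and we find~$\chi(G)$ by testing $k$-colourability for each $k<c$.\qed
\end{proof}

Together with Lemma~\ref{l-known}(i) and~(ii), this proves the first part of Theorem~\ref{t-large} and the case $H\ssi sP_3$ of Theorem~\ref{t-main}(i). For the other case we need the next lemma. Its proof sorts the vertices according to how much of a large, sparse induced subgraph they see. A similar device is used for $(sP_1+P_4)$-free graphs in~\cite{Rz}.

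\begin{lemma}\label{l-matching}
Let $s\geq 0$ and $m=(s+5)^2$. Let~$G$ be a $(\dia,sP_1+P_2+P_5)$-free graph that contains an induced~$6mP_2$. Then~$G$ is $4$-colourable or there is a set of at most~$16$ vertices whose deletion leaves a $P_5$-free graph.
\end{lemma}

\begin{proof}
Write $H=sP_1+P_2+P_5$ and let~$M$ be the edge set of an induced~$6mP_2$. A vertex~$v$ {\em touches} an edge $e\in M$ if~$v$ has a neighbour in~$e$. It {\em splits}~$e$ if $v\notin e$ and~$v$ has exactly one neighbour in~$e$. Call~$v$ {\em light} if it touches at most~$m$ edges of~$M$, and {\em heavy} otherwise. Let~$L$ be the set of light vertices. An end of an edge of~$M$ touches only that edge, so it is light.

\clm{1}{$G[L]$ is $P_5$-free.}
The vertices of an induced~$P_5$ in~$G[L]$ would together touch at most~$5m$ edges of~$M$. This leaves at least $m\geq s+1$ edges that are anti-complete to the path, so $H\ssi G$, a contradiction.

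\medskip
By Claim~1, we may assume that there are at least~$17$ heavy vertices. We will show that the light vertices and the heavy vertices both induce bipartite graphs, so that~$G$ is $4$-colourable.

\clm{2}{Two adjacent heavy vertices have common neighbours in at most one edge of~$M$. Any two heavy vertices are both complete to at most one edge of~$M$. At most six heavy vertices are complete to~$m$ or more edges of~$M$.}
Common neighbours in two different edges of~$M$ are non-adjacent, so the first statement holds because~$G$ is diamond-free. For the same reason, two vertices that are complete to the same edge are adjacent, and this gives the second statement. Seven vertices that are each complete to at least~$m$ edges would therefore account for at least $7m-21>6m$ edges of~$M$. This proves Claim~2.

\medskip
Call a heavy vertex a {\em splitter} if it splits at least two edges of~$M$, and a {\em cone} otherwise. A cone is complete to at least~$m$ edges of~$M$. A splitter forms an induced~$P_5$ with any two edges that it splits. As~$G$ is $H$-free, a splitter therefore touches all but at most~$s$ edges of~$M$.

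\clm{3}{The splitters induce a bipartite graph, and no cone is adjacent to a splitter.}
Suppose that the splitters contain an induced odd cycle~$C$. Since $H\ssi P_{2s+8}$, this cycle has at most $2s+8$ vertices. Each vertex of~$C$ fails to touch at most~$s$ edges of~$M$. By Claim~2, each adjacent pair on~$C$ has common neighbours in at most one edge of~$M$. As $(2s+8)(s+1)<6m$, there is an edge $ab\in M$ that is touched by every vertex of~$C$ and contains no common neighbour of an adjacent pair on~$C$. Then exactly one vertex of each adjacent pair on~$C$ is adjacent to~$a$, which is impossible as~$C$ is odd.

Next, a cone is complete to at least $m\geq s+2$ edges of~$M$, and a splitter touches at least two of these. By Claim~2, the two vertices are non-adjacent. This proves Claim~3.

\medskip
Call a heavy vertex {\em strong} if it is complete to fewer than~$m$ edges of~$M$. By Claim~2 there are at least~$11$ strong vertices. A strong vertex is a splitter, and so it splits more than $5m-s$ edges of~$M$.

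\clm{4}{Every strong vertex has a neighbour in every edge of~$G[L]$.}
Suppose that a strong vertex~$w$ has no neighbour in an edge~$xy$ of~$G[L]$. The vertices~$x$ and~$y$ together touch at most~$2m$ edges of~$M$. Hence there are at least $3m-s\geq s+2$ edges that are split by~$w$ and anti-complete to $\{x,y\}$. Two of them form an induced~$P_5$ with~$w$. From~$s$ others take the end that is not adjacent to~$w$. Together with~$x$ and~$y$, these vertices induce~$H$, a contradiction.

\clm{5}{$G[L]$ is bipartite.}
Otherwise, by Claim~1, $G[L]$ has an induced cycle of length~$3$ or~$5$. By Claim~4, the neighbours of a strong vertex meet every edge of this odd cycle, so every strong vertex is complete to one of its edges. Among~$11$ strong vertices, three are complete to the same edge. As~$G$ is diamond-free, these three form a triangle, contradicting Claim~3.

\clm{6}{There is at most one cone.}
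Let~$v$ be a cone and let~$w$ be a strong vertex. They are non-adjacent by Claim~3. By Claim~4, $w$ touches every edge of~$M$. By Claim~2, it follows that~$w$ splits some edge to which~$v$ is complete. Let~$b$ be the end of this edge that is not adjacent to~$w$. If $s+2$ edges of~$M$ were split by~$w$ and not touched by~$v$, then we would find an induced~$H$ as in Claim~4, with~$vb$ in place of~$xy$. So~$v$ touches all but at most $s+1$ of the edges split by~$w$. As~$v$ splits at most one edge, it is complete to more than $5m-2s-2\geq 3m+1$ edges of~$M$. Two cones would therefore both be complete to at least two edges, contradicting Claim~2.

\medskip
By Claims~3 and~6 the heavy vertices induce a bipartite graph. With Claim~5, this shows that~$G$ is $4$-colourable.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-main}(i)]
It remains to consider $H=sP_1+P_2+P_5$. By Lemma~\ref{l-reduce}, it suffices to solve $k$-{\sc Colouring} for each fixed~$k$. The cases $k\leq 2$ are easy. The case $k=3$ follows from Lemma~\ref{l-known}(iii), since $H\ssi(s+1)P_3+P_6$.

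Let $k\geq 4$ and $m=(s+5)^2$. We check by brute force whether the input graph~$G$ contains an induced~$6mP_2$. If it does not, then~$G$ is $6mP_3$-free and we apply Lemma~\ref{l-known}(i). If it does, then we search for a set~$W$ of at most~$16$ vertices such that $G\setminus W$ is $P_5$-free. If there is no such set, then~$G$ is $k$-colourable by Lemma~\ref{l-matching}. Otherwise we try all of the at most~$k^{16}$ proper $k$-colourings of~$G[W]$. Deciding whether one of them extends to~$G$ is an instance of {\sc List $k$-Colouring} on $G\setminus W$, which we solve using Lemma~\ref{l-known}(ii).\qed
\end{proof}

\section{The \NP-complete Cases}\label{s-hard}

Membership in \NP{} is clear throughout. Without the restriction to diamond-free graphs, 5-{\sc Colouring} is known to be \NP-complete for $2P_4$-free graphs~\cite{HLS}. To prove Theorem~\ref{t-main}(ii), we start from a list colouring reduction of the kind used in~\cite{CGKP} and enforce the lists with the graphs from Lemma~\ref{l-tree}.

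\begin{proof}[of Theorem~\ref{t-main}(ii)]
To {\em tie} two non-adjacent vertices~$u$ and~$v$ means to add a new copy of $T(5,3)$ and make~$u$ and~$v$ adjacent to all its leaves. If~$u$ and~$v$ have different colours, then the copy cannot be $5$-coloured, since by Lemma~\ref{l-tree} some leaf would see the other three colours as well. If they have the same colour, then any $5$-colouring of the blocks extends to the leaves, as each leaf sees at most four colours.

We reduce from 3-{\sc Sat} with three distinct variables in each clause. We first construct a graph~$G_0$ with lists. Its vertex set consists of three independent sets $X$, $Y$ and~$Z$.
\begin{itemize}
\item The set~$X$ has a vertex with list $\{1,2\}$ for each variable. We read colour~$1$ as true and colour~$2$ as false.
\item The set~$Y$ has a vertex with list $\{3,4,5\}$ for each clause, and~$Y$ is complete to~$X$.
\item For each clause~$y$ and each $i\in\{1,2,3\}$, the set~$Z$ has a vertex whose neighbours are~$y$ and the variable~$x$ of the $i$th literal of~$y$. Its list is $\{\alpha,i+2\}$, where~$\alpha$ is the colour of~$x$ that makes this literal false.
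\end{itemize}
A list colouring of $X\cup Y$ extends to~$Z$ precisely when the $i$th literal of~$y$ is true for every clause~$y$ of colour $i+2$. So~$G_0$ has a list colouring if and only if the formula is satisfiable. Every edge of~$G_0$ lies in at most one triangle. The sets $X\cup Z$ and $Y\cup Z$ induce disjoint unions of stars, so every induced~$P_4$ of~$G_0$ meets both~$X$ and~$Y$. Hence~$G_0$ is $2P_4$-free.

We obtain~$G$ from~$G_0$ as follows. Add a clique $\{v_1,\ldots,v_5\}$. For each $U\in\{X,Y,Z\}$ and $\alpha\in\{1,\ldots,5\}$, add a vertex~$c_{U,\alpha}$ adjacent to those vertices of~$U$ whose list does not contain~$\alpha$, and tie~$c_{U,\alpha}$ to~$v_\alpha$. In a $5$-colouring of~$G$ we may assume that~$v_\alpha$ has colour~$\alpha$, and then so does each~$c_{U,\alpha}$. It follows that~$G$ is $5$-colourable if and only if~$G_0$ has a list colouring.

The neighbourhood of each leaf and of each vertex~$c_{U,\alpha}$ is independent. Thus every triangle of~$G$ is a triangle of~$G_0$, or lies in a block, or lies in $\{v_1,\ldots,v_5\}$. These cliques are pairwise edge-disjoint, so~$G$ is diamond-free. Finally, $T(5,3)$ has $280$ vertices, so~$G$ has $5+15\cdot 281=4220$ vertices outside~$G_0$. An induced $4222P_4$ in~$G$ would have two components in~$G_0$, which is impossible. So the statement holds with $s=4222$.\qed
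\end{proof}

\begin{proof}[of Theorem~\ref{t-large}]
The polynomial-time cases were proved in Section~\ref{s-poly}. Let $r\geq 8$ and suppose that~$H$ is not an induced subgraph of~$sP_3$ or of $sP_1+P_5$ for any~$s$. By Lemma~\ref{l-hard}(i), we may assume that~$H$ is a linear forest. Then~$H$ has a component on at least four vertices. Either this component has at least six vertices or another component contains an edge. Hence $P_6\ssi H$ or $P_2+P_4\ssi H$.

By Lemma~\ref{l-hard}(ii) and~(iii), $k$-{\sc Colouring} is \NP-complete for $H$-free graphs for some $k\in\{5,6\}$. Graphs that contain~$K_7$ are no-instances and can be recognized in polynomial time. So the problem stays \NP-complete for $(K_7,H)$-free graphs. As $K_7\ssi K_r-e$, all of these graphs are $(K_r-e,H)$-free.\qed
\end{proof}

\end{document}
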